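# A short proof of the Mukhin–Tarasov lower bound in real Schubert calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Mukhin–Tarasov lower bound on the number of real solutions of an osculating Schubert problem, for arbitrary Schubert conditions. We average a tensor product of resolvents over the unitary group. One residue computation and a degree count show that the eigenvalues of this average solve the Schubert problem. No form of the Mukhin–Tarasov–Varchenko correspondence is assumed, and the Shapiro–Shapiro conjecture follows as a special case.

## 1. The theorem and its history

Fix $d>n\ge1$. Let $\mathbb C_d[x]$ be the space of polynomials of degree less than $d$, and let $\mathrm{Gr}(n,d)$ be its Grassmannian of $n$-planes. Partitions have at most $n$ parts, and those indexing Schubert varieties fit in the $n\times(d-n)$ rectangle. Write $\mathbf x=(x_1,\dots,x_n)$ and $\Delta=\prod_{a<b}(x_a-x_b)$, and let $s_\lambda$ be the Schur polynomial.

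The nonzero elements of an $n$-dimensional space of rational functions have exactly $n$ different orders at a point $z\in\mathbb C$. These are the *exponents* of the space at $z$. Its exponents at $\infty$ are the $n$ different degrees of its elements. The space has *type* $\lambda$ at a point if its exponents there are $\lambda_a+n-a$, $1\le a\le n$.

For $z\in\mathbb C$, the Schubert variety $\Omega_\lambda(z)\subset\mathrm{Gr}(n,d)$ consists of the spaces whose type at $z$ contains $\lambda$. The Schubert variety $\Omega_\nu(\infty)$ is the closure of the cell $C_\mu\cong\mathbb C^{|\mu|}$ of spaces of type $\mu$ at $\infty$, where $\mu_a=d-n-\nu_{n+1-a}$.

Fix distinct $z_1,\dots,z_k\in\mathbb C$ and partitions with $|\nu|+\sum_i|\lambda^{(i)}|=n(d-n)$. Put

$$\Omega=\Omega_\nu(\infty)\cap\bigcap_{i=1}^k\Omega_{\lambda^{(i)}}(z_i),\qquad m_i=|\lambda^{(i)}|,\qquad N=\sum_i m_i=|\mu|,\qquad g=\prod_i(x-z_i)^{m_i}.$$

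A point of $\Omega$ is *real* if it has a basis of real polynomials.

**Theorem** (Mukhin–Tarasov [MT]). *Suppose that $z_{2i-1}=\bar z_{2i}$ and $\lambda^{(2i-1)}=\lambda^{(2i)}$ for $1\le i\le c$, and that $z_{2c+1},\dots,z_k$ are real. Let $\chi$ be the coefficient of $x_1^{\mu_1+n-1}x_2^{\mu_2+n-2}\cdots x_n^{\mu_n}$ in*

$$\Delta(\mathbf x)\prod_{i=1}^c s_{\lambda^{(2i)}}(x_1^2,\dots,x_n^2)\prod_{j=2c+1}^k s_{\lambda^{(j)}}(\mathbf x).$$

*Then $\Omega$ has at least $|\chi|$ real points, counted with multiplicity.*

### Previous proofs

For $c=0$ the theorem says that all points of $\Omega$ are real. This is the Shapiro–Shapiro conjecture, proved by Eremenko and Gabrielov [EG] for $n=2$ and by Mukhin, Tarasov and Varchenko [MTV1] in general. Gordon, Horozov and Yakimov [GHY] reproved it using Cherednik algebras. For general $c$, I know of three routes.

1. Mukhin and Tarasov apply a short signature argument to the higher Gaudin Hamiltonians. The difficulty lies in the results they quote, chiefly Talalaev's commutativity theorem [T] and the correspondence between eigenvectors and points of $\Omega$ [MTV2].
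2. Purbhoo [P] gave a more direct proof of that correspondence for fibres of the Wronski map. He proves an identity of differential operators by enumerating factorizations of permutations, and proves commutativity by a separate bijection. Karp and Purbhoo [KP] obtain Plücker coordinates and multiplicities, using symmetric functions and the KP hierarchy.
3. Levinson and Purbhoo [LP] prove the one-box case topologically and sketch the extension to general partitions. They use a twisted orientation, degenerations to stable curves, and the Murnaghan–Nakayama rule. Brazelton and Levinson [BL] extend their twisted degree to other fields.

### What is new

The contribution is a short replacement for the difficult part, the correspondence. We use one explicit operator, defined in (3) for all Schubert conditions at once. Schur's lemma gives its local behaviour at every point. The first-order identity of Lemma 4 then yields both commutativity and the Plücker relations, by a single degree count. We need no higher-order differential operator, Bethe ansatz, combinatorial identity or analysis of orientations.

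Several ideas are borrowed. The signature argument of Section 6 is that of [MT], and is reproved here. Operator-valued Plücker coordinates appear in [ALTZ, KP, KMT], spaces with Wronskian $1/g$ in [P], and first-order conditions at poles in [W]. The Jucys–Murphy limit and the collision of ramification points are standard; see [MTV3] and [EH].

Besides Schur–Weyl duality and basic facts about characters and Schubert cells, we use three classical results. Let $f^\kappa$ be the number of standard tableaux of shape $\kappa$.

* **(A)** The Schubert classes $\sigma_\kappa$ are linearly independent, and $\sigma_1^m=\sum_{|\kappa|=m}f^\kappa\sigma_\kappa$ by Pieri's rule.
* **(B)** When Cohen–Macaulay subschemes of a smooth variety meet properly in an isolated point, the length of the intersection there is the intersection multiplicity of their cycles. This multiplicity is multilinear in the cycles [F, Prop. 7.1 and §8.2]. Near an isolated point of a fibre, a holomorphic map $\mathbb C^N\to\mathbb C^N$ is a branched covering whose degree is the length of the fibre at that point.
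* **(C)** The Jucys–Murphy elements $J_i=\sum_{j<i}(j\ i)$ are simultaneously diagonalizable on every irreducible $S_N$-module, with one-dimensional joint eigenspaces [OV].

## 2. Two standard lemmas on Wronskians

For a basis $u=(u_1,\dots,u_n)$ of a space $U\subset\mathbb C(x)$, put

$$[u](\mathbf x)=\det\big(u_a(x_b)\big),\qquad \mathrm{Wr}(u)=\det\big(u_a^{(b-1)}\big).$$

For a subspace $S\subset\mathbb C(x)$, we identify $\bigwedge^nS$ with the span of the functions $[u]$ with all $u_a\in S$. Thus $[u]$ is the Plücker vector of $U$. We call such functions *decomposable*.

Suppose the $u_a$ have distinct orders $e_a$ at $z$. Taking leading terms gives

$$[u](z+t\mathbf y)\sim t^{\sum e_a}\det(y_b^{e_a}),\qquad \operatorname{ord}_z\mathrm{Wr}(u)=\sum_a e_a-\binom n2. \tag{1}$$

Here $z+t\mathbf y=(z+ty_1,\dots,z+ty_n)$, and $\sim$ gives the leading term as $t\to0$, up to a nonzero constant. The second formula holds because the leading coefficient is a nonzero multiple of $\prod_{a<b}(e_b-e_a)$. Both formulas also hold for $z=\infty$. In that case, here and below, read $z+t\mathbf y$ as $t\mathbf y$, let $t\to\infty$, and read "order" as "degree".

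Define $u_a^\dagger=(-1)^{n-a}\,\mathrm{Wr}(u_1,\dots,\widehat{u_a},\dots,u_n)/\mathrm{Wr}(u)$. The span $U^\dagger$ of these functions is the classical *adjoint* of $U$.

**Lemma 1.** *The space $U^\dagger$ is $n$-dimensional and depends only on $U$, and $U^{\dagger\dagger}=U$. If $U$ has exponents $e_a$ at a point of $\mathbb C\cup\{\infty\}$, then $U^\dagger$ has exponents $n-1-e_a$ there.*

*Proof.* By Cramer's rule, $u^\dagger$ is the unique solution of

$$\sum_a u_a^{(j)}u_a^\dagger=\delta_{j,n-1}\qquad(0\le j<n).$$

So its span is independent of the basis. If the $u_a$ have distinct orders $e_a$, then $u_a^\dagger$ has order $n-1-e_a$ by (1). This gives the dimension and the exponents. Differentiating the system gives, by induction on $l$,

$$\sum_a u_a^{(j)}(u_a^\dagger)^{(l)}=(-1)^l\delta_{j+l,n-1}\qquad(j+l<n).$$

The case $j=0$ says that $u^{\dagger\dagger}=(-1)^{n-1}u$. ∎

The *Wronski map* sends a point of $C_\mu$ to its monic Wronskian, which has degree $N$. Put $F=\prod_i f^{\lambda^{(i)}}$.

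**Lemma 2.** *The set $\Omega$ is finite. If $V\in C_\mu$ has type $\lambda^{(i)}$ at $z_i$ for all $i$, then the Wronski map has local degree $F\cdot\operatorname{mult}_V\Omega$ at $V$.*

*Proof.* Let $Y_i\subset\mathrm{Gr}(n,d)$ be the subscheme defined by $\mathrm{Wr}^{(j)}(z_i)=0$ for $0\le j<m_i$. These $m_i$ equations are linear in the Plücker coordinates. By (1), the support of $Y_i$ is $\bigcup_{|\kappa|=m_i}\Omega_\kappa(z_i)$, which has codimension $m_i$. So $Y_i$ is a complete intersection of class $\sigma_1^{m_i}$. By (A), its cycle is $\sum_\kappa f^\kappa[\Omega_\kappa(z_i)]$.

Consider $Z=\Omega_\nu(\infty)\cap\bigcap_iY_i$, which contains $\Omega$. Its points have Wronskians divisible by $g$, whereas points of $\Omega_\nu(\infty)\setminus C_\mu$ have Wronskians of degree less than $N$. Hence $Z$ lies in $C_\mu$, and it is the scheme-theoretic fibre of the Wronski map over $g$. Being both projective and affine, it is finite.

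The only component of $Y_i$ through $V$ is $\Omega_{\lambda^{(i)}}(z_i)$, with coefficient $f^{\lambda^{(i)}}$. These components and $\Omega_\nu(\infty)$ are smooth at $V$, because $V$ lies in their open cells. Now apply (B). ∎

## 3. The averaged resolvent

Let $(\rho_\lambda,L_\lambda)$ be the irreducible representation of $\mathrm{GL}_n$ with highest weight $\lambda$. Put $L=\bigotimes_iL_{\lambda^{(i)}}$, and let $M\subset L$ be the space of highest weight vectors of weight $\mu$.

Let $K\subset\mathrm{GL}_n$ be the unitary group, with its Haar probability measure. For $A\in\operatorname{End}L$, the average $\int_K\gamma A\gamma^{-1}d\gamma$ commutes with $\mathrm{GL}_n$, so it preserves $M$. Write $\langle A\rangle$ for its restriction to $M$. If $E\in\mathfrak{gl}_n$ and $H\in\operatorname{End}L$ commutes with $\mathrm{GL}_n$, then

$$\langle[E,A]\rangle=0,\qquad\langle HA\rangle=H\langle A\rangle. \tag{2}$$

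With $X=\operatorname{diag}(x_1,\dots,x_n)$, define

$$\boxed{\ \Phi(\mathbf x)=\Delta(\mathbf x)\,\Big\langle\,\bigotimes_{i=1}^k\rho_{\lambda^{(i)}}(X-z_i)^{-1}\Big\rangle\ \in\operatorname{End}M.\ } \tag{3}$$

Permutation matrices are unitary, so $\Phi$ is alternating in $\mathbf x$. In a weight basis, $\rho_\lambda(X-z)^{-1}$ is diagonal with entries $\prod_a(x_a-z)^{-\beta_a}$, where $0\le\beta_a\le|\lambda|$. Hence all matrix entries of $\Phi$ lie in $\bigwedge^n\big(g^{-1}\mathbb C_{N+n}[x]\big)$.

An *eigenvalue* of $\Phi$ is a function $\phi$ such that $\Phi(\mathbf x)v=\phi(\mathbf x)v$ for some nonzero $v\in M$ independent of $\mathbf x$.

**Lemma 3.** *Let $z\in\mathbb C\cup\{\infty\}$. Put $\kappa=\lambda^{(i)}$ if $z=z_i$, put $\kappa=\mu$ if $z=\infty$, and put $\kappa=\varnothing$ otherwise. Then*

$$\Phi(z+t\mathbf y)\sim t^{\binom n2-|\kappa|}\det\big(y_b^{\,a-1-\kappa_a}\big)\cdot\mathrm{Id}_M. \tag{4}$$

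*If $\phi=[u]$ is a decomposable eigenvalue and $U$ is the span of $u$, then $V_\phi:=U^\dagger$ lies in $C_\mu$ and has type $\lambda^{(i)}$ at each $z_i$. In particular, $V_\phi\in\Omega$. Distinct decomposable eigenvalues give distinct points.*

*Proof.* Let $Y=\operatorname{diag}(\mathbf y)$. By Schur's lemma, the $K$-average of $\rho_\kappa(Y^{-1})$ is the scalar $s_\kappa(\mathbf y^{-1})/\dim L_\kappa$.

For finite $z$, each tensor factor in (3) with $z_j\ne z$ tends to a nonzero scalar. The factor with $z_i=z$, if there is one, equals $t^{-|\kappa|}\rho_\kappa(Y^{-1})$. For $z=\infty$, the leading term of the tensor product is $t^{-N}$ times the action of $Y^{-1}$ on $L$, and $M$ lies in the $L_\mu$-isotypic component. In all cases we obtain

$$\Phi(z+t\mathbf y)\sim t^{\binom n2-|\kappa|}\Delta(\mathbf y)\,s_\kappa(\mathbf y^{-1})\,\mathrm{Id}_M.$$

This is (4), by the formula $\Delta(\mathbf y)s_\kappa(\mathbf y)=\det(y_b^{\kappa_a+n-a})$ applied to $\mathbf y^{-1}$.

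Comparing (4) with (1) shows that $U$ has exponents $a-1-\kappa_a$ at $z$. By Lemma 1, $U^\dagger$ has type $\kappa$ at $z$. This holds at every point, so $U^\dagger$ has no finite poles and is a space of polynomials of the stated types.

Finally, $V_\phi$ determines $U$, and hence determines $\phi$ up to a scalar. The scalar is fixed because all eigenvalues have the same leading term in (4). ∎

It remains to show that the values of $\Phi$ commute, that its eigenvalues are decomposable, and that their multiplicities are at most those in $\Omega$.

## 4. One-box conditions

Let $\Psi=\Psi_w$ be the operator (3) for the same $\mu$ and for $N$ one-box partitions placed at points $w_1,\dots,w_N$. Thus

$$\Psi_w=\Delta\,\big\langle(X-w_1)^{-1}\otimes\cdots\otimes(X-w_N)^{-1}\big\rangle.$$

It acts on the highest weight vectors of weight $\mu$ in $(\mathbb C^n)^{\otimes N}$, which form an irreducible $S_N$-module. Put $g_w=\prod_j(x-w_j)$. In this section the $w_j$ are distinct.

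Let $P_{ij}$ exchange the tensor factors $i$ and $j$, put $w_{ij}=w_i-w_j$, and let

$$H_i=\sum_{j\ne i}\frac{P_{ij}}{w_{ij}}$$

be Gaudin's operators. They commute with $\mathrm{GL}_n$ and with each other. Indeed, for distinct $i,j,l$ we have $[P_{ij},P_{jl}]=[P_{il},P_{ij}]=-[P_{il},P_{jl}]$, so

$$[H_i,H_j]=\sum_{l\ne i,j}\frac{w_{il}-w_{jl}-w_{ij}}{w_{ij}w_{il}w_{jl}}\,[P_{ij},P_{jl}]=0.$$

The following identity is the key step.

**Lemma 4.** *Fix $i$ and expand in $x_1$:*

$$\Psi=\frac{\Psi^{(-1)}}{x_1-w_i}+\Psi^{(0)}+O(x_1-w_i).$$

*Then $\Psi^{(0)}=-H_i\Psi^{(-1)}$.*

*Proof.* Let $e_{ab}^{(j)}$ be the matrix unit $e_{ab}$ acting in factor $j$, and let $E_{ab}=\sum_je_{ab}^{(j)}$. Let $R$ be the tensor product of the $(X-w_j)^{-1}$ with its $i$th factor replaced by the identity. Then

$$\Psi=\sum_{a=1}^n\frac{\Delta\,\langle e_{aa}^{(i)}R\rangle}{x_a-w_i}.$$

Write $\partial=\partial/\partial x_1$. Since $\partial\Delta=\Delta\sum_{a>1}(x_1-x_a)^{-1}$, we get

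$$\Psi^{(-1)}=\Delta\langle e_{11}^{(i)}R\rangle,\qquad
\Psi^{(0)}=\Delta\Big(\langle e_{11}^{(i)}\partial R\rangle+\sum_{a>1}\frac{\langle(e_{11}^{(i)}-e_{aa}^{(i)})R\rangle}{x_1-x_a}\Big), \tag{5}$$

with the right sides evaluated at $x_1=w_i$.

Put $Q_a=\sum_{j\ne i}e_{1a}^{(j)}/(x_1-w_j)$. A single resolvent $r=(X-w_j)^{-1}$ satisfies

$$\partial r=-\frac{e_{11}\,r}{x_1-w_j},\qquad [e_{1a},r]=\frac{x_1-x_a}{x_1-w_j}\,e_{1a}\,r.$$

By the Leibniz rule,

$$Q_1R=-\partial R,\qquad Q_aR=\frac{[E_{1a},R]}{x_1-x_a}\quad(a>1).$$

Also $P_{ij}e_{11}^{(i)}=\sum_ae_{a1}^{(i)}e_{1a}^{(j)}$, so $H_ie_{11}^{(i)}=\sum_ae_{a1}^{(i)}Q_a$ at $x_1=w_i$. Therefore

$$H_i\Psi^{(-1)}=\Delta\Big(-\langle e_{11}^{(i)}\partial R\rangle+\sum_{a>1}\frac{\langle e_{a1}^{(i)}[E_{1a},R]\rangle}{x_1-x_a}\Big).$$

By (2) we have $\langle[E_{1a},e_{a1}^{(i)}R]\rangle=0$, that is,

$$\langle e_{a1}^{(i)}[E_{1a},R]\rangle=-\langle(e_{11}^{(i)}-e_{aa}^{(i)})R\rangle.$$

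Substituting and comparing with (5) proves the lemma. ∎

**Proposition 5.** *For $w$ in a nonempty Zariski open subset of $\mathbb C^N$, the operator $\Psi_w$ is diagonal in a basis independent of $\mathbf x$. Its diagonal entries are decomposable and pairwise distinct.*

*Proof.* If $w_j=\tau^j$ and $\tau\to\infty$, then $w_iH_i\to J_i$. By (C), some combination $\sum_i\theta_iJ_i$ has distinct eigenvalues. Hence so does $\sum_i\theta_iw_iH_i$ for generic $w$. Fix such a $w$ and work in an eigenbasis of this combination. In it the $H_i$ are diagonal, and different basis vectors have different tuples of eigenvalues.

Let $(h_1,\dots,h_N)$ be the tuple of the $p$th basis vector. Let $S$ be the space of those $u\in g_w^{-1}\mathbb C_{N+n}[x]$ whose constant Laurent coefficient at $w_i$ equals $-h_i\operatorname{Res}_{w_i}u$, for every $i$. These are $N$ linear conditions, so $\dim S\ge n$. By Lemma 4, every entry $\Psi_{pq}$ of row $p$ lies in $S$ as a function of $x_1$. Since it is alternating, $\Psi_{pq}\in\bigwedge^nS$.

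Choose a basis $u_1,u_2,\dots$ of $S$ with degrees $e_1<e_2<\cdots$, and let $U$ be the span of $u_1,\dots,u_n$. No element of $S$ has order $0$, or order less than $-1$, at $w_i$. So the exponents of $U$ at $w_i$ sum to at least $\binom n2-1$. By (1), $\mathrm{Wr}(u_1,\dots,u_n)$ has at most simple poles at the $w_i$. It has no other finite poles, so its degree is at least $-N$. Thus

$$e_1+\dots+e_n\ge\binom n2-N. \tag{6}$$

Expand $\Psi_{pq}=\sum_I\beta_I[u_I]$ over $n$-element index sets $I$. The leading terms $\det(y_b^{e_a})_{a\in I}$ at infinity are linearly independent, so they cannot cancel. Hence, if $\Psi_{pq}\neq0$, the degree of $\Psi_{pq}(t\mathbf y)$ in $t$ is

$$\max\Big\{\sum_{a\in I}e_a:\ \beta_I\ne0\Big\}.$$

By (4) at $\infty$, this degree equals $\binom n2-N$ if $q=p$, and is smaller if $q\ne p$. But every sum $\sum_{a\in I}e_a$ is at least $\binom n2-N$ by (6), and is strictly larger if $I\ne\{1,\dots,n\}$. Therefore $\Psi_{pq}=0$ for $q\ne p$, and $\Psi_{pp}$ is a nonzero multiple of $[u_1,\dots,u_n]$.

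By (4) at $w_i$, the space $U$ contains a function with a pole at $w_i$. Its Laurent expansion determines $h_i$. So $\Psi_{pp}$ determines $(h_1,\dots,h_N)$, and the diagonal entries are distinct. ∎

## 5. Arbitrary conditions

**Proposition 6.** *The operators $\Phi(\mathbf x)$ commute, and every eigenvalue $\phi$ of $\Phi$ is decomposable. Its joint generalized eigenspace $M_\phi$ satisfies*

$$\dim M_\phi\le\operatorname{mult}_{V_\phi}\Omega.$$

*Proof.* Clear denominators by setting

$$\widehat\Psi_w=g_w(x_1)\cdots g_w(x_n)\,\Psi_w=\Delta\,\Big\langle\bigotimes_j\operatorname{adj}(X-w_j)\Big\rangle,$$

where $\operatorname{adj}$ is the adjugate matrix. This is polynomial in $w$, with entries in the fixed space $\bigwedge^n\mathbb C_{N+n}[x]$. By Proposition 5 its values commute for generic $w$, and hence for every $w$.

Let $w^0$ list each $z_i$ exactly $m_i$ times, so that $g_{w^0}=g$. By Schur–Weyl duality, $(\mathbb C^n)^{\otimes m_i}$ contains $L_{\lambda^{(i)}}$ as a direct summand $f^{\lambda^{(i)}}$ times. So $\Psi_{w^0}$ contains $\Phi$ as a direct summand $F$ times. In particular, the values of $\Phi$ commute.

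Let $w\to w^0$ along a sequence of generic points. For each $w$, choose an orthonormal basis in which $\widehat\Psi_w$ is triangular. After passing to a subsequence, these bases converge to one in which $\widehat\Psi_{w^0}$ is triangular. The function $\widehat\phi=g(x_1)\cdots g(x_n)\phi$ occurs at least $F\dim M_\phi$ times on its diagonal. By Proposition 5, $\widehat\phi$ is therefore the common limit of $F\dim M_\phi$ distinct decomposable eigenvalues of $\widehat\Psi_w$.

We have $\widehat\phi\ne0$ by (4), and the Grassmannian is closed in its Plücker embedding. So $\phi$ is the Plücker vector of a space $U$. Moreover, if $U_{w,r}$, $1\le r\le F\dim M_\phi$, are the spaces belonging to the approximating eigenvalues of $\Psi_w$, then $g_wU_{w,r}\to gU$ in $\mathrm{Gr}(n,N+n)$.

Choose convergent bases of these spaces and divide them by $g_w$. The formula for $u^\dagger$ then gives bases of $U_{w,r}^\dagger$ that converge to a basis of $U^\dagger$, pointwise outside a finite set. By Lemma 3 all these functions are polynomials of degree less than $d$, so their coefficients converge too. Hence $U_{w,r}^\dagger\to V_\phi$.

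Again by Lemma 3, for each $w$ the $U_{w,r}^\dagger$ are distinct points of $C_\mu$ with the same Wronskian $g_w$. So the local degree of the Wronski map at $V_\phi$ is at least $F\dim M_\phi$. By Lemma 2 it equals $F\operatorname{mult}_{V_\phi}\Omega$. ∎

## 6. Proof of the theorem

Give each $L_\lambda$ a $K$-invariant Hermitian inner product, so that $\rho_\lambda(A)^*=\rho_\lambda(A^*)$. Give $L$ the product inner product $(\cdot,\cdot)$. Let $P$ exchange the factors $2i-1$ and $2i$ for all $i\le c$. It is a unitary involution commuting with $\mathrm{GL}_n$. Hence

$$\{v,v'\}=(Pv,v')$$

is a nondegenerate Hermitian form on $M$, of signature $\operatorname{tr}(P|_M)$.

**The signature is $\chi$.** The trace of $A\otimes A$ composed with the flip is $\operatorname{tr}A^2$. Let $M^\kappa$ be the multiplicity space of $L_\kappa$ in $L$, so that $M^\mu=M$. Computing the trace of $PX$ on $L$ in two ways gives

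$$\prod_{i=1}^cs_{\lambda^{(2i)}}(x_1^2,\dots,x_n^2)\prod_{j>2c}s_{\lambda^{(j)}}(\mathbf x)=\sum_\kappa\operatorname{tr}(P|_{M^\kappa})\,s_\kappa(\mathbf x).$$

Multiply by $\Delta$ and take the coefficient of $\prod_ax_a^{\mu_a+n-a}$. This gives $\chi=\operatorname{tr}(P|_M)$.

**Only real eigenvalues contribute to the signature.** For real $\mathbf x$ away from the poles, taking adjoints in (3) replaces each $z_i$ by $\bar z_i$. Conjugation by $P$ has the same effect. So $\Phi(\mathbf x)^*=P\Phi(\mathbf x)P$, which means that $\Phi(\mathbf x)$ is self-adjoint for $\{\cdot,\cdot\}$.

By Proposition 6, $M=\bigoplus_\phi M_\phi$. Let $\bar\phi$ denote $\phi$ with its coefficients conjugated. If $\psi\ne\bar\phi$, then $\psi(\mathbf x)\ne\overline{\phi(\mathbf x)}$ for some real $\mathbf x$, and self-adjointness gives $\{M_\phi,M_\psi\}=0$.

Thus $\bigoplus_{\phi\ne\bar\phi}M_\phi$ is an orthogonal direct summand of $M$, and the form is nondegenerate on it. Separating the two members of each conjugate pair writes it as a sum of two isotropic subspaces, so its signature is zero. Its complement $\bigoplus_{\phi=\bar\phi}M_\phi$ therefore has signature $\chi$. By Proposition 6,

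$$|\chi|\le\sum_{\phi=\bar\phi}\dim M_\phi\le\sum_{\phi=\bar\phi}\operatorname{mult}_{V_\phi}\Omega.$$

If $\phi=\bar\phi$, the space $U$ with Plücker vector $\phi$ is stable under conjugation, and hence so is $V_\phi=U^\dagger$. So the points $V_\phi$ in the last sum are real, and by Lemma 3 they are distinct. This proves the theorem. ∎

**Remark.** By Schubert calculus, the total multiplicity of $\Omega$ is $\dim M$. So equality holds in Proposition 6, and $\phi\mapsto V_\phi$ is a bijection onto $\Omega$. For $c=0$ we recover the Shapiro–Shapiro conjecture. The further result of [MTV2] that $\Omega$ is reduced when $c=0$ is not part of the theorem, and is neither used nor reproved here.
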